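\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divisor}{div}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\dO}{{\mathcal O}}
\newcommand{\et}{\text{\rm \'et}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[\'Etale contractibility without alterations]
{\'Etale contractibility in positive characteristic without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
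\subjclass[2020]{14F35, 14C20, 14G17}
\keywords{\'etale contractible, Frobenius, divisor class group}

\maketitle

\begin{quotation}
\noindent \small {\bf Abstract} --- Holschbach, Schmidt and Stix showed that the point is the only
\'etale contractible smooth variety in characteristic $p>0$. We give an elementary proof, in which
Frobenius and the pigeonhole principle replace alterations and the theorem of the base.
\end{quotation}

\section{Introduction}

In characteristic $p>0$, a variety with a non-constant regular function has non-trivial
Artin--Schreier covers. This is why affine space is not contractible in the sense of \'etale
homotopy theory. Holschbach, Schmidt and Stix \cite{HSS} discovered that the same obstruction,
combined with $\ell$-adic cohomology in degree $2$, rules out every smooth variety of positive
dimension.

\begin{thm}[{\cite[Theorem~1]{HSS}}] \label{thm:contractible}
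Over an algebraically closed field $k$ of characteristic $p>0$, the point $\Spec(k)$ is the one and
only \'etale contractible smooth variety.
\end{thm}

They deduce this from a sharper statement about normal varieties, which we also prove in full.

\begin{thm}[{\cite[Theorem~2]{HSS}}] \label{thm:main}
Let $U$ be a normal variety over an algebraically closed field $k$ of characteristic $p>0$. Suppose
that $U$ carries a big Cartier divisor or that $\dim(U) \leq 2$. If
\begin{enumerate}[label=(\roman*)]
\item $\rH^1_\et(U,\bF_p) = 0$, and
\item $\rH^2_\et(U,\mu_\ell) = 0$ for some prime $\ell \neq p$,
\end{enumerate}
then $\dim(U) = 0$.
\end{thm}

As in \cite{HSS}, we use (i) to see that all regular functions are constant, and (ii) to extract
roots of a big divisor. The problem is to turn these roots into a function. The proof in \cite{HSS},
the only one known to us, passes to a smooth projective variety by de Jong's theorem on alterations.
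There it applies the theorem of the base and the numerical invariance of bigness, and it then
descends the resulting functions to $U$.

We use none of these three theorems. Instead we exploit the characteristic a second time. Because
Frobenius is finite, all the roots become effective after adding one fixed divisor. Their degrees on
a normal compactification can be kept bounded, so two of them lie in the same algebraic family.
Riemann--Roch on the parameter curves then yields the function. This argument occupies
Section~\ref{sec:big}.

The argument works for Weil divisors, and this also shortens the case of surfaces. In \cite{HSS}
that case is settled by spreading out, generic base change, Artin's projectivity theorem over
$\overline{\bF}_p$ and openness of ampleness. In Section~\ref{sec:surfaces} we just apply the Kummer
sequence on a resolution of the surface. Resolution of surfaces, which \cite{HSS} uses as well, is
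not needed for Theorem~\ref{thm:contractible}.

\begin{rmk}
We record where the ingredients come from.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item
The use made of (i) and (ii), and the aim of making a multiple of the big divisor algebraically
trivial, are taken from \cite{HSS}. Our contribution is the elementary route to that aim and from
there to a function, together with the treatment of surfaces.
\item
Non-vanishing statements like Lemma~\ref{lem:frobenius} are known for Cartier divisors. See Cascini,
Hacon, Musta\c{t}\u{a} and Schwede \cite[\S2]{CHMS}, who use test ideals and also describe an approach
through results of Arapura and Totaro. Our direct proof for Weil divisors adapts the iteration by
which Hochster and Huneke construct test elements \cite[\S3]{HH}.
\item
Lemmas~\ref{lem:big} and~\ref{lem:families} are classical, and their proofs are included only to
show how little they require. Lemma~\ref{lem:big}(b) is Kodaira's lemma, and
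Lemma~\ref{lem:families}(b) goes back to Chow and van der Waerden \cite{CvdW}. Making classes
effective by a fixed twist and then counting families is a familiar way to bound torsion in the
N\'eron--Severi group, compare Matsusaka \cite{Mat}. Section~\ref{sec:surfaces} uses Mumford's
pull-back of Weil divisors \cite{Mum61}.
\end{enumerate}
\end{rmk}

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $p>0$. Varieties are separated and of finite
type over $k$. We take them to be integral, which is harmless because Theorem~\ref{thm:main} can be
checked on connected components. A divisor on a normal variety $U$ is a Weil divisor, $\sim$ is
linear equivalence, and $\Cl(U)$ is the class group. We write
\[
A \preceq B \quad \text{if $B-A$ is linearly equivalent to an effective divisor.}
\]
This relation is transitive, additive and preserved by restriction to open subsets. A divisor $D$ is
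\emph{big} if, for some $m \geq 1$, finitely many sections of $\dO_U(mD)$ define a rational map whose
image has dimension $\dim(U)$. Removing a closed subset of codimension $\geq 2$ from $U$ affects none
of these notions, nor the ring $\rH^0(U,\dO_U)$.

\section{Big Weil divisors}
\label{sec:big}

\subsection{Projective models and big divisors}

\begin{lem} \label{lem:big}
Let $U$ be a normal variety of positive dimension.
\begin{enumerate}[label=(\alph*)]
\item
After removal of a closed subset of codimension $\geq 2$, the variety $U$ is open in a normal
projective variety $X$. In particular, $U$ has a big divisor.
\item
If $D$ is big and $A$ is any divisor on $U$, then $A \preceq cD$ for some integer $c \geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Chow's lemma and normalisation give a proper birational map $U' \to U$ with $U'$ open in a normal
projective variety $X$. By the valuative criterion it is an isomorphism over the complement of a
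closed subset of codimension $\geq 2$. A hyperplane section of $X$ gives a big divisor.

(b) Let sections $s_0,\ldots,s_r$ of $\dO_U(mD)$ define a generically finite rational map $\varphi$.
For a prime divisor $P$, choose a form $Q$ of some degree $a \geq 1$ that vanishes on $\varphi(P)$ but
not on $\varphi(U)$. Then $Q(s_0,\ldots,s_r)$ is a non-zero section vanishing along $P$, so
$P \preceq amD$. Since $0 \preceq mD$, the general case follows by addition.
\end{proof}

\subsection{What the vanishing of \texorpdfstring{$\rH^1$ and $\rH^2$}{H1 and H2} provides}
\label{sec:cohomology}

The Kummer sequence embeds $\Pic(U)/\ell$ into $\rH^2_\et(U,\mu_\ell)$. Under hypothesis (ii), the
class of every Cartier divisor is therefore divisible by all powers of $\ell$. Hypothesis (i) is used
as follows.

\begin{lem} \label{lem:AS}
If $U$ is a normal variety with $\rH^1_\et(U,\bF_p) = 0$, then $\rH^0(U,\dO_U) = k$.
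\end{lem}

\begin{proof}
Otherwise some regular function has a pole at a discrete valuation $v$ of $k(U)$. Among the regular
functions $f$ with $v(f)<0$, choose one with $v(f)$ maximal. By the Artin--Schreier sequence,
$f = g^p - g$ for a regular function $g$. Then $v(f) < v(g) = v(f)/p < 0$, a contradiction.
\end{proof}

\subsection{Families of divisors}

Let $X$ be a normal projective variety of dimension $d \geq 1$ with hyperplane section $H$, and put
$\deg(A) = A \cdot H^{d-1}$. Let $T$ be a smooth projective curve and $Z \subset X \times T$ a prime
divisor dominating $T$. Flat pull-back to $Z$ followed by proper push-forward to $X$ is a homomorphism
\[
\Pic(T) \to \Cl(X), \qquad \tau \mapsto Z(\tau),
\]
that preserves effectivity \cite[Theorems 1.4 and 1.7]{Ful}. A class is \emph{algebraically trivial}
if it is a sum of classes $Z(\tau)$ with $\deg(\tau) = 0$, for varying $T$ and $Z$.

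\begin{lem} \label{lem:families}
Let $X$ be as above.
\begin{enumerate}[label=(\alph*)]
\item
If $N$ is algebraically trivial, there is a divisor $A$ with $jN \preceq A$ for all $j \in \bZ$.
\item
For each $e \geq 1$, the effective divisors of degree $\leq e$ fall into finitely many classes
modulo algebraically trivial ones.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $N = Z(\tau)$. Let $g$ be the genus of $T$ and let $t \in T(k)$. The divisor
$gt - j\tau$ has degree $g$, so $j\tau \preceq gt$ by Riemann--Roch. Take $A = Z(gt)$.

(b) It is enough to treat prime divisors. A finite linear projection $X \to \bP^d$ maps each prime
divisor of degree $\leq e$ into a hypersurface of degree $e$, and the preimages of all such
hypersurfaces form one family. So it suffices to prove the following. If $S$ is of finite type over
$k$ and $Z \subset X \times S$ is closed with fibres of pure dimension $d-1$, then the irreducible
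components of the $Z_s$, for $s \in S(k)$, fall into finitely many classes.

By noetherian induction we may take $S$ integral and need only treat a dense open subset. Hence we
may replace $S$ by any variety dominating it. After a finite extension of $k(S)$, the reduced
irreducible components of the generic fibre are geometrically integral. After shrinking $S$, their
closures $Z_i$ cover $Z$ and are flat over $S$ with geometrically integral fibres
\cite[6.9.1, 9.7.7]{EGA4}. The components of $Z_s$ are now the $Z_{i,s}$. Two distinct points
$s,s' \in S(k)$ lie on an irreducible curve in $S$ \cite[\S6]{Mum70}. Pulling $Z_i$ back to its
normalisation and taking the closure over the smooth completion, we see that $Z_{i,s} - Z_{i,s'}$ is
algebraically trivial.
\end{proof}

\subsection{Using Frobenius}
\label{sec:frobenius}

The point of the next lemma is that $G$ depends on neither $M$ nor $n$.

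\begin{lem} \label{lem:frobenius}
On a normal projective variety $X$ there is a divisor $G$ such that, for all divisors $M$ and all
$n \geq 1$,
\[
nM \succeq 0 \quad \Longrightarrow \quad M + G \succeq 0.
\]
\end{lem}

\begin{proof}
Let $F$ be the absolute Frobenius of the smooth locus $W \subseteq X$. The sheaf $F_\ast \dO_W$ is
coherent and torsion-free. Choosing a basis of its generic stalk and bounding poles, we embed it into
$\dO_W(C)^{\oplus r}$ for an effective divisor $C$. For every divisor $N$, the projection formula
then gives $F_\ast \dO_W(pN) \subseteq \dO_W(N+C)^{\oplus r}$. So $pN \succeq 0$ implies
$N + C \succeq 0$. We apply this to $N+C$ and use $p \geq 2$ to get
\begin{equation} \label{eq:divide}
pN + 2C \succeq 0 \quad \Longrightarrow \quad p(N+C) \succeq 0
\quad \Longrightarrow \quad N + 2C \succeq 0.
\end{equation}

Now suppose $nM \succeq 0$. As $H$ is ample, a large power $q$ of $p$ satisfies $iM + qH \succeq 0$ for
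all $0 \leq i < n$. Taking $i \equiv q \pmod n$ gives $q(M+H) \succeq 0$, and hence
$q(M+H) + 2C \succeq 0$. Repeated use of \eqref{eq:divide} yields $M + H + 2C \succeq 0$. So
$G = H + 2C$ works.
\end{proof}

\begin{prop} \label{prop:main}
Let $U$ be a normal variety of positive dimension. Suppose that the class in $\Cl(U)$ of some big
divisor $D$ is divisible by infinitely many integers $n \geq 1$. Then $\rH^0(U,\dO_U) \neq k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:big}(a) we may assume that $U$ is open in a normal projective variety $X$. Passing
to a multiple of its class, we may assume that $D$ is effective. Let $\bar D$ be its closure in $X$,
and let $Y$ be the sum of the prime divisors of $X$ that lie in $X \setminus U$.

\smallskip

\textit{Step 1: two roots are algebraically equivalent.}
For each of the given $n$ there are divisors $M_n$ and $B_n$ on $X$, with $B_n$ supported on $Y$, such
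that
\[
nM_n \sim \bar D + B_n.
\]
Subtracting $\lfloor B_n/n \rfloor$ from $M_n$, we arrange that $0 \leq B_n \leq nY$. By
Lemma~\ref{lem:frobenius}, each $M_n + G$ is linearly equivalent to an effective divisor, and its
degree is at most $\deg(\bar D + Y + G)$. By Lemma~\ref{lem:families}(b) there are $m<n$ such that
$N = M_m - M_n$ is algebraically trivial.

\smallskip

\textit{Step 2: a function.}
Choose $A$ for $N$ as in Lemma~\ref{lem:families}(a), and then $c$ for $A|_U$ as in
Lemma~\ref{lem:big}(b). On $U$ we have $mnN \sim (n-m)D$, so for all $j \geq 1$
\[
jD \;\preceq\; j(n-m)D \;\sim\; jmnN|_U \;\preceq\; A|_U \;\preceq\; cD.
\]
The case $j = c+1$ gives $D \preceq 0$. Let $P$ be any prime divisor of $U$. By
Lemma~\ref{lem:big}(b) again, $P \preceq 0$. This means that $\divisor(f) \geq P$ on $U$ for some
$f \in k(U)^\times$. Such an $f$ is regular and not constant.
\end{proof}

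\begin{proof}[Proof of Theorem~\ref{thm:main} when there is a big Cartier divisor]
By \S\ref{sec:cohomology}, this divisor is divisible by all powers of $\ell$, and
$\rH^0(U,\dO_U) = k$. Proposition~\ref{prop:main} forces $\dim(U) = 0$.
\end{proof}

This case covers all smooth varieties, since on them the big divisor of Lemma~\ref{lem:big}(a) is
Cartier.

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
The point is \'etale contractible. Conversely, an \'etale contractible variety is connected and has no
higher cohomology with finite constant coefficients \cite[\S9]{AM}. As $\mu_\ell \simeq \bZ/\ell\bZ$
over $k$, it satisfies (i) and (ii). If it is smooth, it is thus a point.
\end{proof}

\section{Normal surfaces}
\label{sec:surfaces}

A normal surface may lack big Cartier divisors, but it has big Weil divisors, and
Proposition~\ref{prop:main} asks for no more. It remains to extract roots of them.

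\begin{prop} \label{prop:surfaces}
Let $U$ be a normal surface with $\rH^2_\et(U,\mu_\ell) = 0$ for a prime $\ell \neq p$. Then every
divisor $D$ on $U$ has a positive multiple that is divisible in $\Cl(U)$ by all powers of $\ell$.
\end{prop}

\begin{proof}
Let $\pi : V \to U$ be a proper birational map from a smooth surface that is an isomorphism over the
smooth locus \cite{Lip78}. Let $E$ be the preimage of the finite set of singular points. Its
irreducible components $E_1,\ldots,E_r$ are complete curves. Put
\[
\Lambda = \{ L \in \Pic(V) \ : \ L \cdot E_i = 0 \text{ for all } i \}.
\]

We claim that $\Lambda$ is $\ell$-divisible. The fibres of $\pi$ are connected, so
$\pi_\ast \mu_\ell = \mu_\ell$, and the higher direct images have finite support. Thus the terms
$\rH^2_\et(U,\pi_\ast\mu_\ell)$ and $\rH^1_\et(U,\R^1\pi_\ast\mu_\ell)$ of the Leray spectral sequence
vanish. By proper base change, the restriction map
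\[
\rH^2_\et(V,\mu_\ell) \longrightarrow \rH^0_\et(U,\R^2\pi_\ast\mu_\ell)
= \rH^2_\et(E,\mu_\ell) = (\bZ/\ell\bZ)^r
\]
is injective. It sends the Kummer class of $L \in \Pic(V)$ to $(L \cdot E_i \bmod \ell)_i$. Hence each
$L \in \Lambda$ has the form $\ell L'$ with $L' \in \Pic(V)$, and clearly $L' \in \Lambda$. This proves
the claim.

The matrix $(E_i \cdot E_j)$ is negative definite, see \cite[\S1]{Mum61} and
\cite[Lemma~14.1]{Lip69}. Let $\delta \geq 1$ be the absolute value of its determinant, and let $D'$ be
the strict transform of $D$. By Cramer's rule there are integers $a_i$ with
$\delta D' + \sum_i a_i E_i \in \Lambda$. So $\delta D$ lies in the image of the $\ell$-divisible group
$\Lambda$ under the restriction $\Pic(V) \to \Pic(V \setminus E) = \Cl(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\dim(U) \leq 2$]
Normal curves are smooth and were dealt with in \S\ref{sec:frobenius}. If $U$ were a surface,
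Lemma~\ref{lem:big}(a) and Proposition~\ref{prop:surfaces} would give a big divisor that is divisible
by all powers of $\ell$. Proposition~\ref{prop:main} would then contradict Lemma~\ref{lem:AS}.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:surfaces} does not extend to dimension $3$. The complete toric threefolds with
trivial Picard group discussed in \cite[\S2.4]{HSS} satisfy (ii) for almost all $\ell$. They have only
constant regular functions, so by Proposition~\ref{prop:main} none of their big Weil divisors is
divisible by all powers of $\ell$.
\end{rmk}

\end{document}
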